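\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Hilbert functions of double points in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(h_0,\ldots,h_\sigma)$ be the first difference of the Hilbert function of a finite subscheme of $\pr^2$ with initial degree $\alpha$, and fix $c<2\sqrt3-2$. For $\sigma\le c\alpha$ and $\alpha$ large, we classify the functions that come from double points. The degree must be divisible by three, and the only other obstruction occurs when $\sigma$ is even and $h_{\sigma-1}=h_\sigma\le2$. The constant is optimal in a strong sense: for every $c>2\sqrt3-2$, the unrestricted classification problem reduces to the range $\sigma\le c\alpha$. We prove the analogous classification in every $\pr^n$, for $c<5/4$ and functions whose first difference does not increase after degree $\alpha$. The case $\sigma\le\alpha$ recovers the Alexander--Hirschowitz theorem in large degree.
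\end{abstract}

\maketitle

\section{Introduction}

We work in $\pr^n$, $n\ge2$, over an algebraically closed field $\Bbbk$ of characteristic zero, and we write $R=\Bbbk[x_0,\ldots,x_n]$. The {\it double point} $2P$ is the scheme of degree $n+1$ defined by $I_P^2$. For a finite set $X$, the union of the double points supported on $X$ is denoted by $2X$. The {\it Hilbert function} of a scheme $Z$ is $H_Z(t)=\dim (R/I_Z)_t$, and its {\it first difference} is $\Delta H_Z(t)=H_Z(t)-H_Z(t-1)$.

Let $\Delta H=(h_0,\ldots,h_\sigma)$ be a sequence of positive integers, extended by zero. We call it {\it valid} for $\pr^n$ if there is an integer $\alpha$, its {\it initial degree}, such that
\begin{enumerate}
\item[$(a)$] $h_t=\binom{t+n-1}{n-1}$ for $0\le t<\alpha$, and
\item[$(b)$] $\binom{\alpha+n-1}{n-1}>h_\alpha\ge h_{\alpha+1}\ge\cdots$.
\end{enumerate}
By the theorem of Geramita, Maroscia, and Roberts \cite{GMR}, every valid sequence comes from a set of reduced points. In the plane, the first difference of every finite scheme is valid.

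No such description is available for double points. Alexander and Hirschowitz \cite{AH} found the Hilbert function of general double points (see also \cite{BO}). For special double points in the plane, Geramita, Migliore, and Sabourin \cite{GMS} produced one function for each Hilbert function of the support. Cooper, Harbourne, and Teitler \cite{CHT} showed how to compute many others by taking residuals with respect to lines. Complete lists for at most nine points are due to Geramita, Harbourne, and Migliore \cite{GHM1,GHM2}. Carlini, Catalisano, Guardo, and Van Tuyl \cite{CCGV} started from the function and looked for the points. Their Questions 1.1 and 1.2, which concern the plane, are both contained in the following one.

\begin{problem}\label{mainq}
Suppose that $\Delta H$ is valid and that $\sum_t h_t=(n+1)d+r$ with $d,r\ge0$. When is $H$ the Hilbert function of a scheme consisting of $d$ double points and $r$ reduced points?
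\end{problem}

The case $r=0$ is the classification problem for double points. The construction in \cite{CCGV} merges triples of reduced points into double points at the nodes of a line arrangement. It uses up all the reduced points for certain special functions. For the generic function it produces asymptotically three quarters of the possible number of double points.

Our main result (Theorem \ref{main}) answers Question \ref{mainq} in a range that is linear in $\alpha$. Put
\[
c_2=2\sqrt3-2=1.464\ldots,\qquad c_n=5/4\quad(n\ge3).
\]
Fix $c<c_n$, and suppose that $\sigma\le c\alpha$ and $\alpha$ is large. Then the required scheme exists, except precisely when
\begin{equation}\label{exception}
r=0,\qquad \sigma\text{ is even},\qquad\text{and}\qquad h_{\sigma-1}=h_\sigma\le2 .
\end{equation}
Thus in this range double points are almost as flexible as reduced points. The generic Hilbert function is one of exponentially many functions in the range with a given $\alpha$.

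In the plane the range cannot be enlarged, and what happens beyond it is more than a list of further exceptions. Given $c>c_2$ and an arbitrary valid function $G$, we construct a valid function $H$ with $\sigma\le c\alpha$ that comes from double points if and only if $G$ does (Theorem \ref{embed}). So the classification is given by congruences below $2\sqrt3-2$, and it contains the entire problem above that value.

Section 2 turns Question \ref{mainq} into a problem about hypergraphs, by placing the double points at nodes of a star configuration of lines. This extends the approach of \cite{CCGV,CHT}. Section 3, which is the core of the paper, solves the hypergraph problem exactly. It follows a strategy from design theory: find a fractional solution, round it, and absorb the error (see \cite{GKLO,K}). The signed octahedra in its last step go back to Graver and Jurkat \cite{GJ}. We prove the classification in Section 4 and its optimality in Section 5.

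\section{Preliminaries}

We use two results on maximal growth. The first is due to Davis \cite{D}; the form given here is \cite[Theorem 2.3]{GHM2}.

\begin{theorem}\label{davis}
Let $Z\subset\pr^2$ be a finite scheme with $\Delta H_Z(t)=\Delta H_Z(t+1)=e>0$ for some $t$. Then there is a curve $A$ of degree $e$ such that the trace $Z\cap A$ and the residual $Z:A$ satisfy
\[
\Delta H_{Z\cap A}(s)=\min\{\Delta H_Z(s),e\},\qquad
\Delta H_{Z:A}(s)=\max\{\Delta H_Z(s+e)-e,0\}.
\]
\end{theorem}

The second is a case of the theorems of Macaulay and Gotzmann (see \cite[Section 3]{Gr}).

\begin{theorem}\label{gotzmann}
Let $J$ be a homogeneous ideal of a polynomial ring $\bar R$, generated in degrees at most $d$, with $\dim(\bar R/J)_d=e\le d$. If $\dim(\bar R/J)_{d+1}\ge e$, then $J$ is $d$-regular and $\dim(\bar R/J)_t=e$ for all $t\ge d$.
\end{theorem}

We can now explain \eqref{exception}. Two instances of this obstruction, for nine points in the plane, occur in the proof of \cite[Theorem 2.4]{GHM2}.

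\begin{proposition}\label{parity}
If $\sigma\ge4$ is even and $h_{\sigma-1}=h_\sigma\le2$, then $(h_0,\ldots,h_\sigma)$ is not the first difference of a scheme of double points in $\pr^n$.
\end{proposition}

\begin{proof}
Suppose that $Z=2X$ is such a scheme, and put $e=h_\sigma$. We first find a curve of degree $e$, as in \cite{BGM}. Let $I$ be generated by the forms of $I_Z$ of degree at most $\sigma-1$. Let $x$ be a general linear form, and let $J$ be the image of $I$ in $\bar R=R/(x)$. By Theorem \ref{gotzmann}, $\dim(\bar R/J)_t=e$ for $t\ge\sigma-1$, and the syzygies of $J$ are generated in degrees at most $\sigma$. The module $((I:x)/I)(-1)$ is the kernel of $I/xI\to J$, so $(I:x)/I$ is generated in degrees at most $\sigma-1$. It vanishes in those degrees because $I:x\subseteq I_Z$. Hence $x$ is a nonzerodivisor on $R/I$. Therefore $I$ defines a scheme $Y\supseteq Z$ of dimension one and degree $e$ with $\chi(\OO_Y(\sigma))=\deg Z$.

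Let $C$ be obtained from $Y$ by removing isolated and embedded points. A locally Cohen--Macaulay curve of degree at most two has $\chi(\OO_C)\ge1$. Thus
\[
\deg(Z\cap C)\ge\deg Z-\operatorname{length}(\I_C/\I_Y)=\chi(\OO_C(\sigma))\ge e\sigma+1 .
\]
On the other hand, $Z$ imposes independent conditions in the even degree $\sigma$. So a line contains at most $\sigma/2$ points of $X$, and a smooth conic at most $\sigma$. If $C$ is a line, a smooth conic, two distinct lines, or a double line, then $\deg(Z\cap C)$ is at most $\sigma$, $2\sigma$, $2\sigma$, or $3\sigma/2$, respectively. This is a contradiction.
\end{proof}

All our constructions take place on one curve. Put
\[
v=\alpha+n-1,\qquad L=\binom{v}{n-1},\qquad [v]=\{1,\ldots,v\},
\]
and take hyperplanes $\Pi_1,\ldots,\Pi_v$ in linearly general position. An $(n-1)$-subset $S\subset[v]$ determines a line $\ell_S=\bigcap_{s\in S}\Pi_s$, and an $n$-subset $T$ determines a point $P_T$. We refer to the sets $S$ and $T$ themselves as {\it lines} and {\it nodes}. We write $S+z$ and $T-s$ for adding and removing an index. Each line is a subset of exactly $\alpha$ nodes.

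The star configuration $W=\bigcup_S\ell_S$ is arithmetically Cohen--Macaulay, and
\begin{equation}\label{star}
\Delta H_W(t)=\min\left\{\tbinom{t+n-1}{n-1},L\right\}
\end{equation}
by \cite[Proposition 2.9]{GHM3}. Near $P_T$ it is the union of the $n$ coordinate axes, so it contains $2P_T$.

\begin{definition}
Fix an ordering $S_1,\ldots,S_L$ of the lines. Let $f(T)$ be the first of the $n$ lines $S\subset T$, and let $\phi(S)$ be the number of nodes with $f(T)=S$. With $\be_S$ denoting the standard basis of $\mathbb R^L$, put
\[
\ba_T=\be_{f(T)}+\sum_{S\subset T}\be_S .
\]
The {\it load} of a real function $w$ on the nodes is $\sum_Tw(T)\ba_T$. The load of a set $X$ of nodes is $\sum_{T\in X}\ba_T$.
\end{definition}

The next result adapts the reduction vectors of \cite{CHT} to $W$.

\begin{proposition}\label{hf}
Let $X$ be a set of nodes with load $b$. Let $Z$ consist of the double points $2P_T$, $T\in X$, together with $\rho_i$ reduced points on $\ell_{S_i}$ for each $i$, placed at smooth points of $W$. Put
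\[
\nu_i=\alpha+b(S_i)-\phi(S_i)+\rho_i .
\]
\begin{enumerate}
\item[$(i)$] If $\nu_j\le\nu_i+1$ for all $i<j$, then
\begin{equation}\label{formula}
\Delta H_Z(t)=\Delta H_W(t)-\#\{i\mid\nu_i\le t\}.
\end{equation}
\item[$(ii)$] Suppose that all $\rho_i$ vanish, that $(\nu_1,\nu_2,\nu_3)=(\nu-1,\nu,\nu+1)$, and that $\nu\ge\nu_4\ge\cdots\ge\nu_L$. Suppose that $S_i=U+a_i$ for $i=1,2,3$, and that none of the three nodes $U+a_i+a_j$ is in $X$. Suppose also that, for some further index $z$, exactly one of $S_1+z$, $S_2+z$, $S_3+z$ is in $X$. Then, for suitable hyperplanes, \eqref{formula} holds after replacing each of $\nu_1,\nu_2,\nu_3$ by $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\F=\I_Z/\I_W$. Since $W$ is arithmetically Cohen--Macaulay, we have $H_Z(t)=H_W(t)-h^0(\F(t))$. Let $\F_i\subseteq\F$ consist of the sections vanishing on the first $i$ lines. Then $\F_{i-1}/\F_i$ is the ideal of a divisor on $\ell_{S_i}$. This divisor contains the $\rho_i$ reduced points. Its multiplicity at $P_T$ is $2$ if $T\in X$. If $T\notin X$, the multiplicity is $0$ when $f(T)=S_i$ and $1$ otherwise. Its degree is therefore $\nu_i$, and $\F_{i-1}/\F_i\cong\OO_{\pr^1}(-\nu_i)$.

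In case $(i)$, if $\OO_{\pr^1}(t-\nu_i)$ has a nonzero section, then $t-\nu_j\ge-1$ for $j>i$, and so $H^1(\F_i(t))=0$. It follows that $h^0(\F(t))=\sum_ih^0(\OO_{\pr^1}(t-\nu_i))$, which gives \eqref{formula}.

In case $(ii)$, the first three lines form a plane triangle $\Gamma$, and $\F/\F_3=\OO_\Gamma(-2D)$, where $D$ has $(\nu-1)/2$ smooth points on each side. The bundle $\mathcal M=\OO_\Gamma(\nu-1)(-2D)$ has degree zero on each side. Moving $\Pi_z$ fixes $\Gamma$ and moves exactly one point of $D$. The smooth part of a side is a torsor under $\operatorname{Pic}^0\Gamma=\Bbbk^*$, and squaring is not constant on $\Bbbk^*$. So we can arrange that $\mathcal M$ is nontrivial. Then $\mathcal M(s)$ has no $H^0$ for $s\le0$, no $H^1$ for $s\ge0$, and Euler characteristic $3s$. Hence all twists of $\F/\F_3$ have the same cohomology as those of $\OO_{\pr^1}(-\nu)^3$, and the preceding argument applies.
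\end{proof}

\begin{remark}\label{unmerge}
Replace $2P_T$ by two reduced points on $\ell_{f(T)}$ and one reduced point on each of the other lines through $P_T$. The numbers $\nu_i$ do not change. For $n=2$ this reverses the merging operation of \cite[Theorem 3.1]{CCGV}.
\end{remark}

\begin{example}
Take five lines in $\pr^2$ in their natural order, so that $\alpha=4$ and $\phi=(4,3,2,1,0)$. The set $X=\{13,14,23,24\}$ has load $(4,4,2,2,0)$, and $(\nu_i)=(4,5,4,5,4)$. Thus $\Delta H_Z=(1,2,3,4,2)$.
\end{example}

\section{Sets of nodes with a prescribed load}

In this section $\gamma=c_n-1$. We begin with a continuous version of the problem, which is the source of the constants $c_n$. For a symmetric function $w$ on $(0,1]^n$ and a point $S\in(0,1]^{n-1}$ with largest coordinate $x$, put
\[
(\A w)(S)=\int_0^xw(S,z)\,dz+2\int_x^1w(S,z)\,dz .
\]
We write $y$ for the largest coordinate of a point of $(0,1]^n$.

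\begin{lemma}\label{continuous}
For each $k\in[0,1]$ there is a symmetric function $w_k$ with values in $[0,1]$ such that
\[
\A w_k=1-x+\gamma\,\mathbf 1_{x\le k}.
\]
The functions $w_k(S,\cdot)$ have uniformly bounded variation. Moreover $w_0=1-y$ and $w_1\ge\gamma$.
\end{lemma}

\begin{proof}
Direct integration gives $\A(1-y)=1-x$ and $\A(y\mathbf 1_{y\le k})=k^2\mathbf 1_{x\le k}$. This settles $k=0$. If $k^2\ge\gamma$, we take
\[
w_k=1-y+\gamma k^{-2}y\,\mathbf 1_{y\le k}.
\]

Let $n\ge3$, so that $\gamma=1/4$ and only $0<k<1/2$ remains. Suppose that $j\ge1$ coordinates of a point lie in $(1/2,1]$ and all the others lie in $(0,k]$. At such a point put $w'=(1-y)(-2k)^{j-1}$, and put $w'=0$ elsewhere. If $x\le k$, then $\A w'=2\int_{1/2}^1(1-z)\,dz=1/4$. If $j\ge1$ coordinates of $S$ lie in $(1/2,1]$ and the others in $(0,k]$, then
\[
\A w'=k(1-x)(-2k)^{j-1}+(-2k)^j\left[(x-\tfrac12)(1-x)+(1-x)^2\right]=0 .
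\]
For all other $S$ the integrand vanishes. So we can take $w_k=1-y+w'$.

Now let $n=2$ and $0<k<1$. Put $\psi(y)=\min\{1,(1-y)/k\}$ and $\Psi=2\int_k^1\psi$. Then $\Psi=2-3k$ for $k\le1/2$, and $\Psi=(1-k)^2/k$ for $k\ge1/2$. In both cases $\Psi\ge1-2k+\gamma$, because $\gamma<1/2$ and
\[
3k+\frac1k-3\ge2\sqrt3-3=\gamma .
\]
Hence there are $\lambda,\rho\in[0,1]$ with $\lambda\Psi+\rho k=1-k+\gamma$. Let $u_{a,b}=(b-y)/(b-a)$ on $(a,b]^2$ and $u_{a,b}=0$ elsewhere. Then $\A u_{a,b}=(b-x)\mathbf 1_{a<x\le b}$. Define
\[
w_k=\begin{cases}
\rho+(1-\rho)u_{0,k}&\text{on }(0,k]^2,\\
(1-\lambda)u_{k,1}+\lambda u_{k,1-k}&\text{on }(k,1]^2,\\
\lambda\psi(y)&\text{elsewhere.}
\end{cases}
\]
For $x\le k$ we get $\A w_k=k-x+\rho k+\lambda\Psi=1-x+\gamma$. For $x>k$ we get
\[
\A w_k=\lambda\min\{k,1-x\}+(1-\lambda)(1-x)+\lambda\max\{1-k-x,0\}=1-x .
\]
In every case $w_k(S,\cdot)$ is piecewise linear with a bounded number of pieces.
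\end{proof}

\begin{corollary}\label{fractional}
Let $0<\omega\le\delta'<\gamma$, and let $F:[u]\to[\omega u,\delta'u]$ be nonincreasing. There is a function $w$ on the nodes $T\subset[u]$ such that
\[
\omega\le w(T)\le1-\Big(1-\frac{\delta'}{\gamma}\Big)\frac{\max T}{u}
\]
and such that, for each line $S\subset[u]$,
\[
\sum_{z<\max S}w(S+z)+2\sum_{z>\max S}w(S+z)=u-\max S+F(\max S)+O(1).
\]
Here $z$ runs over $[u]\setminus S$, and the implied constant depends only on $n$.
\end{corollary}

\begin{proof}
Put $F(u+1)=0$ and $\lambda_j=(F(j)-F(j+1))/(\gamma u)$ for $1\le j\le u$. Put $\lambda_0=1-\sum_{j\ge1}\lambda_j$. Then $\lambda_0\ge1-\delta'/\gamma$ and $\lambda_u\ge\omega/\gamma$. Take $w(T)=\sum_{j=0}^u\lambda_jw_{j/u}(T/u)$, and compare the sums with the integrals in Lemma \ref{continuous}.
\end{proof}

The following lemma will let us correct errors on one line at a time.

\begin{lemma}\label{span}
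Let $m\ge1$ and $e\ge0$ be integers, and let $q$ be large. As $B$ runs over the $m$-subsets of $[q]$, the vectors $e\,\be_{B-\max B}+\sum_{s\in B}\be_{B-s}$ span the rational vector space with basis the $(m-1)$-subsets of $[q]$.
\end{lemma}

\begin{proof}
A functional $y$ annihilating these vectors satisfies a system of equations which we denote by $(m,e)$. We show by induction on $m$ that $y=0$. For $m=1$ the equation is $(1+e)y_\emptyset=0$.

Let $m\ge2$ and $j<q$. For each $(m-1)$-set $A\subset[j-1]$, subtract the equations for $A+j$ and $A+q$. This shows that $U\mapsto y_{U+j}-y_{U+q}$ satisfies $(m-1,0)$ on $[j-1]$. So it vanishes when $j$ exceeds some $j_0=j_0(m)$. Put $y'_U=y_{U+q}$ and $I=\{j_0+1,\ldots,q-1\}$. For $A\subset I$ we have $y_A=y'_{A-\max A}$. The equations for the sets $A+q$ now say that $y'$ satisfies $(m-1,e+1)$ on $I$. Hence $y'$ and $y$ vanish on subsets of $I$.

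For the remaining sets $A$, use induction on the size of $A_0=A\setminus I$. In the equations for the sets $A_0\cup B$ with $B\subset I$, the terms omitting an element of $A_0$ vanish. What is left is the system $(m-|A_0|,0)$ if $q\in A_0$, and the system $(m-|A_0|,e)$ otherwise. Thus $y_A=0$.
\end{proof}

We come to the main step. The numbers $\kappa_i$ and the last assertion below are needed only to deal with parity.

\begin{theorem}\label{design}
Fix $0<\delta<\gamma$, and let $v=\alpha+n-1$ be large in terms of $n$ and $\delta$. Let $\delta v\ge\epsilon_1\ge\cdots\ge\epsilon_L\ge0$ be integers. Let $\kappa_1,\kappa_2,\kappa_3$ be integers with $|\kappa_i|\le n+1$, and put $\kappa_i=0$ for $i>3$. Assume that
\[
\binom vn+\sum_i(\epsilon_i+\kappa_i)\equiv0\pmod{n+1}
\qquad\text{and}\qquad \alpha+\epsilon_1+\kappa_1\equiv0\pmod2 .
\]
Then there are an ordering $S_1,\ldots,S_L$ of the lines and a set $X$ of nodes with load
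\[
b(S_i)=\phi(S_i)+\epsilon_i+\kappa_i\qquad(1\le i\le L).
\]
Moreover, we can arrange that $S_i=U+a_i$ for $i=1,2,3$, that exactly one of the nodes $S_1+z_0$, $S_2+z_0$, $S_3+z_0$ is in $X$ for some further index $z_0$, and that no node $U+a_i+a_j$ is in $X$ if $b(S_2)$ and $b(S_3)$ are even.
\end{theorem}

\begin{proof}
Most lines will be ordered by their largest index, as in Corollary \ref{fractional}. We depart from this order in two ways. A few random lines are put first, and they will absorb the rounding errors. When the last $\epsilon_i$ are small, the last lines have very small loads, and we order them randomly.

Choose a large constant $K$, then a small constant $\theta$, put $\eta=\theta^n$, and finally take $v$ large. Let $i_0=\lfloor(1-2n\eta)L\rfloor$. We distinguish two cases:
\[
\begin{array}{lllll}
\text{Case I:}&\epsilon_{i_0}\ge K\eta v;&\text{put } p=3n\eta,&u=v,&\omega=K\eta.\\
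\text{Case II:}&\epsilon_{i_0}<K\eta v;&\text{put } p=\eta^2,&u=v-\lceil\eta v\rceil,&\omega=\eta.
\end{array}
\]
In Steps 1--3, the constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend on $n$ and $\delta$. In Case II they may also depend on $K$. They never depend on $\theta$.

\medskip\noindent
{\sc Step 0.} {\it Random data.}
Make the following choices independently. Each line receives each of the {\it colors} $1,2,3,4$ with probability $p$, and is otherwise {\it plain}. Each line $S$ receives a {\it label} $\xi_S$, uniform in $[0,1]$. Each node receives each of the {\it marks} $+,-$ with probability $p$, and is otherwise unmarked. Let $M$ be large in terms of $n$. We fix an outcome with distinct labels and the following property.
\begin{itemize}
\item[(T)] Let $Q\subset[v]$ have at most $M$ elements, and let $J\subseteq[v]$ be an interval. Consider a condition on $z$ which prescribes colors, marks, and intervals for the labels of some of the lines and nodes $Q'+z$ with $Q'\subseteq Q$. If this condition has probability $P$, then the number of $z\in J\setminus Q$ satisfying it is within $v^{2/3}$ of $P|J|$.
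\end{itemize}
Such an outcome exists. The data for different $z$ are independent, so Hoeffding's inequality applies. Up to an error $O(1)$, it suffices to treat the polynomially many conditions whose intervals have endpoints in $v^{-1}\mathbb Z$.

By (T), any bounded pattern of colors and marks can be built by adding indices one at a time. Also, each color is carried by $(p+o(1))L$ lines.

\medskip\noindent
{\sc Step 1.} {\it The ordering.}
By (T) there is a set $Q_0=U\cup\{a_1,a_2,a_3,z_0\}$, with $|U|=n-2$, in which the lines $S_i=U+a_i$ have color 1 and all other lines have color 2. We may also require that $S_1+z_0$, $S_2+z_0$, $S_3+z_0$ are marked $+,-,-$.

Say that two lines of color 1 are {\it linked} if they are subsets of a node whose other lines have color 2. The resulting graph is connected. Indeed, given a line $S$ of color 1, property (T) gives new indices $z_1,\ldots,z_{n-1}$ such that exchanging the elements of $S$ for them, one at a time, produces a chain of linked lines. The $z_i$ can avoid any given line $S'$. If $S'$ has color 1 and is disjoint from $S$, the same $z_i$ can serve for both lines, since the two patterns share only the line $\{z_1,\ldots,z_{n-1}\}$.

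We begin the ordering with the lines of color 1, starting with $S_1,S_2,S_3$, so that each $S\ne S_1$ is linked to an earlier line by a node $T(S)$. For $i=2,3$ we take $T(S_i)=S_1\cup S_i$. Next come the lines of color 2, and then those of color 3.

Call an index {\it late} if it exceeds $u$, and let $\mu(\cdot)$ count the late indices in a set. A plain line is {\it early} if $\mu(S)=0$ and {\it late} otherwise. There are no late lines in Case I. The early lines with $\max S=j$ form {\it layer} $j$, which has at most $v^{n-2}$ elements.

We list the layers in increasing order of $j$, with the following adjustment. The value $\lfloor\epsilon_i/\sqrt v\rfloor$ changes at most $\sqrt v$ times as $i$ increases. Whenever the next layer would straddle such a change, we first fill the positions up to the change with lines of color 4. This uses $o(L)$ of them. After the layers we list the late lines, in increasing lexicographic order of $(\mu(S),\xi_S)$. The remaining lines of color 4 come last.

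This defines $\phi$ and $b$. Put $b'=\max\{b-n-1,0\}$. We now estimate $b'$ on plain lines. By (T), only $O(pv)$ of the nodes containing a given line are marked or contain another line that is colored.

Let $S$ be early. If all lines of $S+z$ are plain, then $S$ is first among them exactly when $z>\max S$. Also $\epsilon_i$ varies by at most $\sqrt v$ on each layer. Hence
\begin{equation}\label{early}
b'(S)=u-\max S+F(\max S)+O(pv),
\end{equation}
where $F(j)$ is $v-u$ plus the least $\epsilon_i$ used up to the end of layer $j$. In Case I the lines of color 4 occupy the last $(3n\eta-o(1))L$ positions, so every layer ends before position $i_0$. Thus in both cases $\omega u\le F\le\delta'u$, where $\delta'=(\delta+\gamma)/2$.

Let $S$ be late, with $\mu(S)=\mu$. Its position exceeds $i_0$, so its $\epsilon_i$ is less than $K\eta v$. If all lines of $S+z$ are plain, then $S$ is first exactly when $z$ is late and $\xi_S<\xi_{S-s+z}$ for the $\mu$ late indices $s\in S$. By (T), $\phi(S)=\eta v(1-\xi_S)^\mu+O(\eta^2v)$. Therefore
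\begin{equation}\label{late}
b'(S)/v=g_\mu(\xi_S)+O(\eta^2)
\end{equation}
for a nonincreasing function $g_\mu$ with $\eta(1-\xi)^\mu\le g_\mu(\xi)\le(K+1)\eta$. Put $\bar g_\mu=\int_0^1g_\mu\ge\eta/n$. We call a late line {\it low} if $\xi_S>1-\theta$. A late line that is not low has $b'(S)\ge\theta^{n-1}\eta v/2$, and so
\begin{equation}\label{notlow}
\eta^2v\le2\theta\,b'(S).
\end{equation}

\medskip\noindent
{\sc Step 2.} {\it An approximate fractional solution.}
We define $w(T)\in[0,1]$. Call a node {\it fixed} if it is marked or contains at least two colored lines. Call it {\it ordinary} if it is unmarked and all its lines are plain.

\smallskip
$(a)$ A fixed node gets weight 1 in the following two situations, and weight 0 otherwise:
\begin{itemize}
\item it equals $T(S)$ for a line $S$ of color 1 with $b(S)$ odd;
\item it is marked $+$, all its lines have colors in $\{1,2,3\}$, and at most one has color 1.
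\end{itemize}

$(b)$ Let $S$ be colored, and consider the unmarked nodes whose only colored line is $S$. Those containing a low line get weight 0. The others get a common weight, chosen so that the load on $S$ is exactly $b'(S)$. This weight lies in $[0,1]$. Indeed, weight 1 would give a load of at least $\phi(S)+\alpha-O(\theta v)>b'(S)$. Weight 0 would give load 0 if $S$ has color 4. For the other colors it would give load $O(pv)$, whereas $b'(S)\ge v-O(pv)$.

\smallskip
$(c)$ On ordinary nodes with $\mu(T)=0$ we use the function of Corollary \ref{fractional}.

\smallskip
$(d)$ Let $T$ be ordinary with $\mu(T)=\mu\ge1$. Put $w(T)=0$ if $\mu=n$, or if $T$ contains a low line with $\mu-1$ late indices. Otherwise put
\[
w(T)=\frac vu\;\bar g_\mu^{\,-(n-1-\mu)}\prod_{S\subset T,\ \mu(S)=\mu}\frac{b'(S)}{v}.
\]
The product has $n-\mu$ factors, so $w(T)=O(\eta)$.

\smallskip
Let $E(S)$ be $b'(S)$ minus the load of $w$ on $S$. It vanishes for colored lines. For early lines, \eqref{early} and Corollary \ref{fractional} give $E(S)=O(pv+\eta^2v)$.

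Let $S$ be late, with $\mu(S)=\mu$. The ordinary nodes $S+z$ with $z\le u$ put on $S$ the load
\[
b'(S)\cdot\frac1u\sum_z\ \prod_{s\in S,\ s\le u}\frac{b'(S-s+z)}{v\,\bar g_\mu}.
\]
Here the sum omits $O(\theta v)$ of the values $z\le u$, and its terms are $O(1)$. By \eqref{late}, each factor is $g_\mu(\xi_{S-s+z})/\bar g_\mu+O(\eta)$. A monotone function is an integral of indicator functions of intervals, so (T) shows that this load is $b'(S)(1+O(\theta))$. If $S$ is low, all other nodes containing it have weight 0. If not, they contribute $O(\eta^2v)$, and we can use \eqref{notlow}. Thus
\begin{equation}\label{relative}
E(S)=O(\theta\,b'(S))\quad\text{for every late line }S.
\end{equation}
In particular, $\max|E|$ is $O(\eta v)$ in Case I and $O(\theta\eta v)$ in Case II.

\medskip\noindent
{\sc Step 3.} {\it An exact fractional solution.}
Call a plain line {\it firm} if its label is at most $1/2$. Let $q$ be large enough for Lemma \ref{span} whenever $m\le n$ and $e\le1$. For each plain line $S$, choose an interval $J\subseteq[u/2,u]$ of length at least $u/(3n)$ which is disjoint from $S$. Call a $q$-set $Q\subset J$ {\it admissible} if all nodes in $S\cup Q$ are ordinary and all lines in $S\cup Q$ other than $S$ are firm. By (T) there are $\Omega(v^q)$ admissible sets.

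For an admissible $Q$, we claim that $\be_S$ is a linear combination of the $\ba_T$ with $T\subset S\cup Q$. Fix $S'\subseteq S$, and consider the nodes $T=S'\cup B$ with $B\subset Q$. If no element of $S'$ lies above $J$, then $f(T)=T-\max B$. Otherwise $f(T)$ omits an element of $S'$. So, modulo lines having fewer elements in $S$, these vectors $\ba_T$ are those of Lemma \ref{span}, with $e=1$ or $e=0$. Induction on $|S'|$ proves the claim. There are only finitely many configurations, so the coefficients are $O(1)$.

Average these expressions for $\be_S$ over the admissible sets $Q$, multiply the coefficients by $E(S)$, and add them to $w$. After doing this for all plain $S$, the load is exactly $b'$. We must check that the weights remain in $[0,1]$.

Fix a node $T$. There are $O(v^{n-1-j})$ lines $S$ with $|S\cap T|=j$. For each of them, a proportion $O(v^{j-n})$ of the admissible sets contain $T\setminus S$. Hence $w(T)$ changes by $O(\max|E|/v)$. If it changes at all, then $T$ is ordinary and has an element in $[u/2,u]$. There are three possibilities.
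\begin{itemize}
\item If $\mu(T)=0$, the old weight lies between $\omega$ and $1-\Omega(1)$. In Case I the change is $O(\eta)$, while $\omega=K\eta$. In Case II it is $O(\theta\eta)$, while $\omega=\eta$.
\item If $\mu(T)\ge1$ and all lines of $T$ are firm, the old weight is both $\Omega(\eta)$ and $O(\eta)$. The change is $O(\theta\eta)$.
\item If $\mu(T)\ge1$ and $T$ contains a line $S$ that is not firm, then only the correction for $S$ affects $T$. Moreover $T=S+z$ with $z\le u$, and the other lines of $T$ are firm. The old weight is $\Omega(b'(S)/v)$ and $O(\eta)$. By \eqref{relative}, the change is $O(\theta\,b'(S)/v)$.
\end{itemize}
Since $K$ is large and $\theta$ is small, all the new weights lie in $[0,1]$. From now on, implied constants may depend on $K$ and $\theta$.

\medskip\noindent
{\sc Step 4.} {\it Rounding.}
We use the argument of Beck and Fiala \cite{BF}. Call a line {\it active} if its coefficients in the vectors $\ba_T$ with $0<w(T)<1$ add up to more than $n+1$. Each $\ba_T$ has coordinate sum $n+1$. So, as long as fractional weights remain, they outnumber the active lines. We can therefore move the fractional weights, preserving the load on active lines, until one of them becomes 0 or 1. Once a line is inactive, its load changes by at most $n+1$ in total.

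Repeating this, we obtain a set $X_0$ of nodes that agrees with $w$ wherever $w$ was 0 or 1. Its load differs from $b'$ by at most $n+1$ on each line, and it is zero where $b'$ is zero. Hence the {\it deficit} $D$, that is, $b$ minus the load of $X_0$, satisfies $0\le D(S)\le2n+2$.

Since $\sum_S\phi(S)=\binom vn$, the sum of the deficits is divisible by $n+1$. Moreover, $D(S)$ is even when $S$ has color 1. Indeed, the only node of $X_0$ that can contribute an odd amount to $S$ is $T(S)$, and it belongs to $X_0$ exactly when $b(S)$ is odd. For $S_1$ there is no such node, and $b(S_1)=\alpha+\epsilon_1+\kappa_1$ is even.

\medskip\noindent
{\sc Step 5.} {\it Removing the deficits.}
Write $D$ as a sum of {\it units}: vectors $2\be_S$ with $S$ of color 1, and vectors $\be_S$ for the other lines. Among any $n+1$ integers, some nonempty subfamily has sum divisible by $n+1$. So we can divide the units into groups of at most $n+1$, each with coordinate sum divisible by $n+1$. Each line occurs in $O(1)$ groups.

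For each group we construct a random {\it switch}. This is a bounded set of nodes to be added to or deleted from $X_0$, whose effect is to increase the load by the sum of the group. The nodes to be added will be marked $-$, and those to be deleted will be marked $+$. Each will have at most one line of color 1, and those to be deleted will have only lines of colors $1,2,3$. By $(a)$ in Step 2, the additions and deletions are then possible. We introduce {\it new} indices one at a time. Each is chosen uniformly from the $\Omega(v)$ values outside $Q_0$ which, by (T), give the required colors and marks.

Suppose that the group has $t$ units, on lines $R_1,\ldots,R_t$, and coordinate sum $m(n+1)$, so that $m\le t$. Introduce new indices $z_1,\ldots,z_t$, and $t-m$ disjoint nodes made of further new indices. Require that every line formed from the indices in use, and containing a new one, has color 2. Add the nodes $R_j+z_j$ and delete the other $t-m$ nodes. The load increases by the sum of the group, plus a sum of $(t-m)(n+1)$ terms $\be_A-\be_B$. Here $A\subset R_j+z_j$ for some $j$, the line $B$ is a subset of a deleted node, and both have color 2. It remains to cancel each such term.

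Write $A=\{a^1,\ldots,a^{n-1}\}$ and $B=\{b^1,\ldots,b^{n-1}\}$. For $I\subseteq[n-1]$ put
\[
C_I=\{b^i\mid i\in I\}\cup\{a^i\mid i\notin I\}.
\]
All these lines have color 2. Let $C$ and $C'$ be two of them that differ in one element. Introduce new indices $y,y'$ such that all lines $C_I-s+y$ and $C_I-s+y'$ have color 3, except that $(C\cap C')+y'$ has color 1. Then
\[
\sum_I(-1)^{|I|}\big(\ba_{C_I+y}-\ba_{C_I+y'}\big)=\pm(\be_C-\be_{C'}).
\]
To see this, note that each line containing $y$ or $y'$ occurs in two terms, with equal coefficients and opposite signs. The line $C_I$ is first in both its nodes, except that $C$ and $C'$ are not first in $C+y'$ and $C'+y'$. We obtain either sign by prescribing the marks. Applying this $n-1$ times, along a path from $A$ to $B$ and with new $y,y'$ each time, cancels $\be_A-\be_B$. This completes the switch.

Choose the switches independently. Every node of a switch consists of $j\le n-1$ indices of one line of its group, together with $n-j$ new indices. A given node $T$ shares $j$ indices with a line of $O(v^{n-1-j})$ groups. In each of these groups, its other indices occur as new indices with probability $O(v^{j-n})$. So the expected number of switches containing $T$ is $O(1/v)$.

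For each pair of groups, consider the event that their switches share a node. The events involving a fixed group have total probability $O(1/v)$. Each event is mutually independent of those involving neither of its groups. We now apply the asymmetric Lov\'asz Local Lemma \cite[Chapter 19]{MR}: if each event, together with the events on which it depends, has total probability at most $1/8$, then with positive probability none occurs. Hence the switches can be chosen pairwise disjoint.

Applying all the switches to $X_0$ gives a set $X$ with load $b$. No node inside $Q_0$ has been switched, so the last assertion of the theorem follows from $(a)$ in Step 2.
\end{proof}

\section{The classification}

We can now answer Question \ref{mainq}.

\begin{theorem}\label{main}
Let $n\ge2$ and $c<c_n$. There is an integer $\alpha_0=\alpha_0(n,c)$ with the following property. Let $\Delta H=(h_0,\ldots,h_\sigma)$ be valid for $\pr^n$, with initial degree $\alpha\ge\alpha_0$ and $\sigma\le c\alpha$. Let $d,r\ge0$ satisfy $\sum_th_t=(n+1)d+r$. Then $H$ is the Hilbert function of a scheme of $d$ double points and $r$ reduced points in $\pr^n$ if and only if \eqref{exception} does not hold.
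\end{theorem}

\begin{proof}
Necessity is Proposition \ref{parity}. For sufficiency, put
\[
\epsilon_i=\#\{t\ge\alpha\mid h_t\ge i\}\qquad(1\le i\le L).
\]
This sequence is nonincreasing, and
\[
\alpha+\epsilon_1=\sigma+1,\qquad \binom vn+\sum_i\epsilon_i=\sum_th_t .
\]
Fix a positive $\delta$ with $c-1<\delta<c_n-1$. Then $\epsilon_1\le\delta v$ for large $\alpha$. By \eqref{star}, the right side of \eqref{formula} equals $h_t$ for all $t$ whenever the $\nu_i$ are a permutation of the $\alpha+\epsilon_i$. For the set $X$ of Theorem \ref{design} we have
\[
\nu_i=\alpha+\epsilon_i+\kappa_i+\rho_i .
\]
It remains to choose the $\kappa_i$ and $\rho_i$; those not mentioned are zero. In each case below, $\sum_i\kappa_i=-r$ and $\sigma+1+\kappa_1$ is even, so Theorem \ref{design} applies.

Suppose that $1\le r\le n+1$. Choose $\rho_1\in\{0,1\}$ with $\sigma+1-\rho_1$ even, and put $\rho_2=r-\rho_1$ and $\kappa_i=-\rho_i$. Then Proposition \ref{hf}$(i)$ applies. Larger values of $r$ follow from these by Remark \ref{unmerge}.

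Suppose from now on that $r=0$. If $\sigma$ is odd, take all $\kappa_i=0$ and apply Proposition \ref{hf}$(i)$.

If $\sigma$ is even and $\epsilon_3<\epsilon_1$, then $\sigma\ge\alpha$ and $j=h_\sigma$ is at most 2. Since \eqref{exception} does not hold, $h_{\sigma-1}>j$. Thus $\epsilon_1=\epsilon_j=\epsilon_{j+1}+1$. Take $\kappa_1=-1$ and $\kappa_{j+1}=1$. This exchanges two values that differ by one, and Proposition \ref{hf}$(i)$ applies again.

If $\sigma$ is even and $\epsilon_1=\epsilon_2=\epsilon_3$, take $(\kappa_1,\kappa_2,\kappa_3)=(-1,0,1)$. The first three lines form a triangle, so $\phi(S_i)=\alpha+1-i$ and $b(S_i)=\sigma$ for $i=1,2,3$. The last assertion of Theorem \ref{design} now gives the hypotheses of Proposition \ref{hf}$(ii)$, with $\nu=\sigma+1$.

In all cases $H_Z=H$ and $Z$ has $r$ reduced points. Comparing degrees shows that it has $d$ double points.
\end{proof}

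For a given $\alpha$ there are only finitely many valid functions with $\sigma\le c\alpha$. So the case $n=2$, $r=0$ reads as follows.

\begin{corollary}\label{plane}
Fix $c<2\sqrt3-2$. Apart from finitely many exceptions, a Hilbert function of a finite subscheme of $\pr^2$ with $\sigma\le c\alpha$ is the Hilbert function of double points if and only if
\begin{enumerate}
\item[$(i)$] $\sum_th_t$ is divisible by $3$, and
\item[$(ii)$] $\sigma$ is odd whenever $\Delta H$ ends in $1,1$ or in $2,2$.
\end{enumerate}
\end{corollary}

\begin{remark}
The function $H(t)=\min\{\binom{t+n}{n},(n+1)d\}$ has a valid first difference with $\sigma\le\alpha$, and it does not satisfy \eqref{exception} when $d$ is large. By Theorem \ref{main} and semicontinuity, it is the Hilbert function of $d$ general double points for all large $d$. This is the asymptotic part of the theorem of Alexander and Hirschowitz \cite{AH}, which we have not used.
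\end{remark}

\section{Special configurations beyond the stable range}

Just above the slope $2\sqrt3-2$, a Hilbert function can force a star configuration, together with a second curve whose singular points have an arbitrary prescribed double point Hilbert function.

\begin{theorem}\label{embed}
Let $c>2\sqrt3-2$, and let $\Delta G=(g_0,\ldots,g_\tau)$ be any valid function for $\pr^2$. There are explicit valid functions $\Delta H$, with $\alpha$ arbitrarily large and with
\[
\sigma\le c\alpha,\qquad h_\sigma\ge3,\qquad \sum_th_t\equiv\sum_tg_t\pmod3,
\]
such that $H$ is the Hilbert function of double points in $\pr^2$ if and only if $G$ is.
\end{theorem}

\begin{proof}
Put $b=\tau+2$. For a large integer $k$, put
\[
q=\lceil(2-\sqrt3)k\rceil,\qquad \nu=2(k-1+b+q).
\]
Since $3-\sqrt3=1.267\ldots$, we may assume that $1.25k\le\nu/2\le1.3k$ and $k>30b$. Define three sequences, all zero in negative degrees.
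\begin{itemize}
\item $\mathsf A(t)=\min\{t+1,k\}$ for $0\le t<\nu$, and $\mathsf A(t)=0$ for $t\ge\nu$.
\item $\mathsf B(t)$ is $g_{t-k}$ plus the first difference of a complete intersection of type $(k,b)$. Thus $\mathsf B(t)=\min\{t+1,b\}$ for $0\le t<k$, and $\mathsf B(k+s)=b-1-s+g_s$ for $0\le s<b$. It is zero afterwards.
\item $\mathsf C$ is the first difference of $kq$ general points. It ends in degree $(\sqrt3-1+o(1))k$.
\end{itemize}
Let
\[
h_t=\mathsf A(t)+\mathsf B(t-k)+\mathsf C(t-k-b).
\]
This is valid, with $\alpha=(\sqrt3+o(1))k$, $\sigma=\nu-1$, and $h_\sigma=k$. Hence $\sigma/\alpha\to2\sqrt3-2$ as $k\to\infty$. Also
\begin{equation}\label{sumA}
\sum_t\mathsf A(t)=k\nu-\binom k2=3\binom k2+2kb+2kq ,
\end{equation}
so $\sum_th_t=3\big(\binom k2+kb+kq\big)+\sum_tg_t$.

We use the following observation twice. Let $A$ and $B$ be curves of degrees $k$ and $b$ without common components. Let $2X_0\subset B$ be disjoint from $A$, and let $V=(A\cap B)\cup2X_0$. Then $\I_V/\I_B\cong(\I_{2X_0}/\I_B)(-k)$, and therefore
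\begin{equation}\label{shift}
\Delta H_V(t)=\Delta H_{A\cap B}(t)+\Delta H_{2X_0}(t-k).
\end{equation}

$(\Leftarrow)$ Suppose that $G=H_{2X_0}$. The ideal of $2X_0$ is generated in degrees less than $b$. By Bertini's theorem, $2X_0$ lies on a reduced curve $B$ of degree $b$. Let $A$ be a union of $k$ general lines.

The numbers $d_j=\#\{t\mid\mathsf C(t)\ge j\}$ are at most $k$ and add up to $kq$. For each nonzero $d_j$ take a further general line, and choose $d_j$ of its points of intersection with $A$, running through the components of $A$ cyclically. The resulting set $Y$ has $q$ points on each component of $A$. It has first difference $\mathsf C$, by the standard construction of points on lines from the conjugate sequence (see \cite{RR} or \cite[Theorem 2.6]{CCGV}). Put
\[
X=\operatorname{Sing}A\cup(A\cap B)\cup Y\cup X_0,\qquad Z=2X .
\]
Then $Z'=Z:A$ equals $V\cup Y$, and each component of $A$ contains $\nu/2$ points of $X$. We have exact sequences
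\begin{gather*}
0\to\I_Y(t-b)\to\I_{Z'}(t)\to(\I_{2X_0}/\I_B)(t-k)\to0,\\
0\to\I_{Z'}(t-k)\to\I_Z(t)\to\OO_{\pr^1}(t-\nu)^{k}\to0 .
\end{gather*}
The right term of the first sequence has sections only for $t\ge k$, and then $H^1(\I_Y(t-b))=0$. So $\Delta H_{Z'}(t)=\mathsf B(t)+\mathsf C(t-b)$ by \eqref{shift}. The right term of the second has sections only for $t\ge\nu$, and then $H^1(\I_{Z'}(t-k))=0$. Hence $H_Z=H$.

$(\Rightarrow)$ Suppose that $H=H_Z$ with $Z=2X$. Apply Theorem \ref{davis} twice. We obtain a curve $A$ of degree $k$ with $\Delta H_{Z\cap A}=\mathsf A$. Writing $Z'=Z:A$, we also obtain a curve $B$ of degree $b$ with $\Delta H_{Z'\cap B}=\mathsf B$ and $\deg(Z':B)=kq$.

Let $x_1$ be the number of points of $X$ that are singular on $A$. Among the points of $X$ that are smooth on $A$, let $x_2$ lie on $B$ and $x_3$ lie off $B$. The last kind belong to $Z':B$, so $x_3\le kq$. By \eqref{sumA},
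\begin{equation}\label{count}
x_1+2(x_1+x_2)+2x_3=\binom k2+2\left(\binom k2+kb\right)+2kq .
\end{equation}
We show that each term on the left is at most the corresponding term on the right. The difficulty is that $A+B$ need not be reduced.

Since $Z$ imposes independent conditions in degree $\nu-1$, its trace on a curve of degree $e\le k$ has degree at most $e\nu-\binom e2$. In particular, such a curve contains at most $\frac12\big(e\nu-\binom e2\big)\le1.3\,ek$ points of $X$.

Let $D$ be the reduced union of the multiple components of $A$, and let $e=\deg D$. Away from $D$, the curve $A$ agrees with $A-2D$. Hence
\[
k\nu-\binom k2=\deg(Z\cap A)\le\frac32\left(e\nu-\binom e2\right)+(k-2e)\nu-\binom{k-2e}2 .
\]
If $e>0$, this gives $11e/4\le2k-\nu/2\le3k/4$. So in any case $e<k/3$, and
\[
\binom k2-\binom{k-2e}2=e(2k-2e-1)\ge e\left(\frac{4k}3-1\right).
\]
A reduced curve of degree $m$ has at most $\binom m2$ singular points. Therefore
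\[
x_1\le1.3\,ek+\binom{k-2e}2\le\binom k2 .
\]

Next, let $D'$ be the union of the simple components of $A$ that lie in $B$, and let $e'=\deg D'\le b$. The components of $A$ outside $D+D'$ form a reduced curve of degree at most $m=k-2e-e'$, which has no component in common with $B$. We have $\binom{k-2e}2-\binom m2\ge e'm\ge e'(k/3-b)$. By B\'ezout's theorem,
\begin{align*}
x_1+x_2&\le1.3(e+e')k+\binom m2+k(b-e')\\
&\le\binom k2+kb-(e+e')\left(\frac k{30}-b\right).
\end{align*}

Now \eqref{count} forces $e=e'=0$, $x_1=\binom k2$, $x_2=kb$, and $x_3=kq$. Thus $A\cap B$ consists of $kb$ reduced points, all in $X$. Since $x_3=\deg(Z':B)$, every point of $X_0=X\setminus A$ is singular on $B$. Hence $Z'\cap B=(A\cap B)\cup2X_0$. Comparing \eqref{shift} with the definition of $\mathsf B$ gives $H_{2X_0}=G$.
\end{proof}

\begin{corollary}
Corollary \ref{plane} is false for every $c>2\sqrt3-2$.
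\end{corollary}

\begin{proof}
A scheme with first difference $(1,1,1)$ lies on a line, so it contains no double point. Applying Theorem \ref{embed} to this function gives infinitely many functions that satisfy $(i)$ and $(ii)$ but do not come from double points.
\end{proof}

\section{Final remarks}

The last section of \cite{CCGV} asks for the largest number of double points in a scheme of double and reduced points with a given Hilbert function. In the range of Theorem \ref{main}, this number is $\lfloor\sum_th_t/(n+1)\rfloor$. The only exception is when the degree is divisible by $n+1$ and the last two conditions in \eqref{exception} hold, and then the number is one less. In particular, the ratio $3/4$ in \cite[Proposition 5.1]{CCGV} reflects the choice of nodes made there, and is not a limitation of line arrangements.

Our results do not classify all Hilbert functions of double points. In the plane, Theorem \ref{embed} shows that a classification for any slope above $2\sqrt3-2$ would already be a full classification. For $n\ge3$ we do not claim that $5/4$ is optimal, and we have not treated first differences that increase after degree $\alpha$. We have also made no attempt to estimate $\alpha_0$.

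\end{document}
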